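\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{As}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ud}{\mathrm d}
\newcommand{\te}[1]{\mathrm e^{#1}}
\newcommand{\I}{\mathbf 1}
\newcommand{\eq}{\mathbf e_q}
\newcommand{\V}{\mathcal V}
\newcommand{\bV}{\overline{\mathcal V}}
\newcommand{\cL}[1]{\mathcal L^{(#1)}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Future drawdowns of L\'evy processes over arbitrary horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
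For a L\'evy process $X$ drifting to $+\infty$ we study the probabilities that the future drawdown extremes
\[
\overline D^*_{t,s}=\sup_{0\le u\le t}\inf_{u\le w\le t+s}(X_w-X_u),\qquad
\underline D^*_{t,s}=\inf_{0\le u\le t}\inf_{u\le w\le t+s}(X_w-X_u)
\]
fall below $-x$. Baurdoux, Palmowski and Pistorius found their decay for fixed $t$, when $s$ is infinite or $x/s$ stays below a critical proportion. We give a pair of asymptotic formulas in which both horizons may vary with $x$. If there is an exponential moment beyond the Cram\'er root, the formulas hold for all proportions, with no steepness assumption. If the downward jumps have exponential decay rate $\beta\in(0,\infty)$, then, lattice cases aside, they hold for all horizons if and only if the L\'evy measure is in the class $\cL\beta$. We also find the necessary and sufficient condition for $s=\infty$, and treat strong subexponential jumps.
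\end{abstract}
\maketitle

\section{Introduction}
The risk of a position is often measured by its drawdown, the distance between its present value and the best value seen so far. Suppose that the log-price is a L\'evy process $X$, and that a position is opened at some time $u\in[0,t]$ and closed at time $t+s$. The lowest log-return seen by the holder depends on $u$. Its largest and smallest values are the \emph{future drawdown extremes} $\overline D^*_{t,s}$ and $\underline D^*_{t,s}$ of Baurdoux, Palmowski and Pistorius \cite{BPP}. We work with the corresponding losses
\begin{equation}
\begin{aligned}
A_{t,s}&=-\underline D^*_{t,s}=\sup_{0\le u\le t}\ \sup_{u\le w\le t+s}(X_u-X_w),\\
B_{t,s}&=-\overline D^*_{t,s}=\inf_{0\le u\le t}\ \sup_{u\le w\le t+s}(X_u-X_w),
\end{aligned}
\end{equation}
for $t\in[0,\infty)$ and $s\in[0,\infty]$. Thus $A_{t,0}$ is the maximum drawdown up to time $t$. In a stationary queue with net input $-X$, the largest and smallest workloads during $[0,t]$ have the laws of $A_{t,\infty}$ and $B_{t,\infty}$.

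Throughout, $X$ drifts to $+\infty$ and is not a subordinator. Let $D_t=\overline X_t-X_t$ and $U_t=X_t-\underline X_t$ be the drawdown and drawup, where $\overline X$ and $\underline X$ are the running supremum and infimum. Put
\begin{gather*}
F(x,r)=\p(\underline X_r<-x),\qquad F(x)=F(x,\infty),\qquad \varphi(\theta)=\log\e[\te{-\theta X_1}],\\
\gamma=\sup\{\theta\ge0:\varphi(\theta)\le0\},\qquad \beta=\sup\{\theta\ge0:\varphi(\theta)<\infty\}.
\end{gather*}
A positive function $f$ is in $\cL\alpha$ if $f(x+y)/f(x)\to\te{-\alpha y}$ as $x\to\infty$ for every real $y$. We write $\V$ for the L\'evy measure of $-X$, and $\bV(x)=\V((x,\infty))$.

The main result of \cite{BPP} (Theorem 3.3 there) assumes Cram\'er's condition and the estimate $F(x)\sim C_\gamma\te{-\gamma x}$ of \cite{BD}. It states that, for fixed $t$, the tails of $A_{t,s}$ and $B_{t,s}$ are asymptotic to $\e[\te{\gamma D_t}]F(x)$ and $\e[\te{-\gamma U_t}]F(x)$, provided that $s=\infty$ or $x=vs+o(s^{1/2})$ with $v<\varphi'(\gamma)$. The convolution equivalent case is considered there for $s=\infty$.

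Several other special cases are known. For $t=0$ both tails equal $F(x,s)$; see \cite{Hog,PP,AS,Gri,Kor}. The extreme value behaviour of $A_{t,0}$, for which $t$ is of order $1/F(x)$, goes back to Iglehart \cite{Igl} and to Doney and Maller \cite{DM}. Doney and Griffin \cite{DG} corrected a proof in \cite{DM} and found the tail of the height of an excursion of $D$ whenever $F\in\cL\alpha$ with $\alpha>0$; theirs is the later work closest to ours. Random walk analogues of $A_{t,0}$ with $t$ proportional to $x$ appear in \cite{Sie}, and $B_{t,\infty}$ with growing $t$ is studied in \cite{DKM}.

In this paper we let both horizons vary. For a proportion $v\in[0,\infty]$ let
\[
\theta_v=\sup\big(\{\gamma\}\cup\{\theta\in(\gamma,\beta):\varphi'(\theta)\le v\}\big),
\]
the root of $\varphi'(\theta)=v$ truncated to $[\gamma,\beta]$. Let $H_\theta$ be the measure on $[0,\infty)$ with Laplace transform $q\mapsto1/\e[\te{-\theta U_{\eq}}]$, where $\eq$ is an independent exponential time of rate $q$. Our subject is the pair of formulas, as $x\to\infty$,
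\begin{align}
\p(A_{t,s}>x)&\sim1-\exp\Big\{-\int_{[0,t]}F(x,t+s-u)\,H_\theta(\ud u)\Big\},&&\theta=\theta_{x/(t+s)},\label{A}\\
\p(B_{t,s}>x)&\sim\e[\te{-\theta U_t}]\,F(x,s),&&\theta=\theta_{x/s}.\label{B}
\end{align}
Leaving lattice cases aside, we prove the following.
\begin{itemize}
\item[(a)] For $s=\infty$ and fixed $t$, either tail is asymptotic to a multiple of $F(x)$ if and only if $F\in\cL\gamma$. In that case, if $\gamma>0$, \eqref{A} is uniform in $t\ge0$, and \eqref{B} is uniform in $t\ge0$ if and only if $\varphi'(\gamma-)>0$ (Theorem \ref{infinite}).
\item[(b)] If $\gamma<\beta$, both formulas hold uniformly in $t\ge 0$ for subcritical, critical and supercritical proportions, including those outside the range of $\varphi'$ (Theorem \ref{light}).
\item[(c)] If $0<\beta<\infty$, the two formulas hold with no restriction on $s$ if and only if $\bV\in\cL\beta$ (Theorem \ref{all}). Neither Cram\'er's condition nor convolution equivalence is needed.
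\item[(d)] For strong subexponential jumps a different formula for $A_{t,s}$ holds uniformly in $t$ and $s$ (Theorem \ref{heavy}).
\end{itemize}
When $\beta=\infty$ we do not treat horizons of order $o(x)$; Example \ref{sharp} shows that the pair of formulas can fail there. When $\beta=0$ and the jumps are not strong subexponential, we treat only fixed $t$ and $s=\infty$.

{\bf Contents.} Section \ref{main} reduces \eqref{A} and \eqref{B} to ratio limits for $F(x,r)$. The infinite horizon is settled in Section \ref{sec:inf}. Section \ref{sec:light} covers the light-tailed case and makes the formulas explicit. Section \ref{sec:heavy} deals with exponential and heavy tails.

\section{Main representation}\label{main}
Write $Y=-X$, $T=t+s$ and $\tau_x=\inf\{u:Y_u>x\}$. By duality $D_r$ has the law of $\overline Y_r$ and $U_t$ that of $\overline X_t$, and $F(x,r)=\p(\overline Y_r>x)$ for all real $x$. If $\varphi(\theta)<\infty$, then $\p^\theta$ is the measure with density $\te{\theta Y_t-t\varphi(\theta)}$ on $\mathcal F_t$. Note that $\gamma<\infty$, that $\varphi(\gamma)\le0$, and that $\gamma>0$ if and only if $\beta>0$. A law is \emph{non-arithmetic} if it is not carried by any lattice $b\Z$. Uniform statements are proved along arbitrary sequences with $x\to\infty$, passing to subsequences when convenient. The letters $C$ and $c$ denote positive constants, and we set $\infty\cdot0=0$.

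For $B_{t,s}$ we use the identity of \cite[Proposition 2.1]{BPP}:
\begin{equation}\label{repB}
\p(B_{t,s}>x)=\e[F(x+U_t,s)],\qquad x\ge0.
\end{equation}
For $A_{t,s}$ we decompose the path at ladder epochs. Given $\delta>0$, let $\rho_0=0$ and
\[
\rho_k=\inf\{u>\rho_{k-1}:X_u>X_{\rho_{k-1}}+\delta\},\qquad \Delta_k=X_{\rho_k}-X_{\rho_{k-1}}\ge\delta .
\]
The pairs $(\rho_k-\rho_{k-1},\Delta_k)$ are i.i.d., and the renewal measure $\mu_\delta=\sum_{k\ge0}\p(\rho_k\in\cdot)$ gives bounded mass to intervals of length one. Let $A^\delta_{t,s}$ be defined as $A_{t,s}$, with $u$ restricted to the $\rho_k$. Let $G_k$ be the event that $X_{\rho_j}-X_w\le x$ whenever $j<k$ and $\rho_j\le w<\rho_{j+1}$.

\begin{prop}\label{repr}
We have $A^\delta_{t,s}\le A_{t,s}\le A^\delta_{t,s}+\delta$ and, for $x\ge0$,
\begin{equation}\label{repA}
\p(A^\delta_{t,s}>x)=F(x,T)+\sum_{k\ge1}\e\big[F(x,T-\rho_k)-F(x+\Delta_k,T-\rho_k);\ \rho_k\le t,\ G_k\big].
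\end{equation}
Moreover, for each integer $n\ge1$,
\begin{equation}\label{blocks}
\sup_{t,s,s'}\big|\p(A_{t,s}\le x)-\p(A_{t/n,s'}\le x)^n\big|\to0,\qquad x\to\infty.
\end{equation}
\end{prop}
\begin{proof}
The first claim holds because $X_u\le X_{\rho_k}+\delta$ for $\rho_k\le u<\rho_{k+1}$. Put $M_k=\sup_{\rho_k\le w\le T}(X_{\rho_k}-X_w)$. Since $X_{\rho_k}$ increases with $k$, on $\{\rho_k\le t\}$ we have $M_j\le x$ for all $j<k$ if and only if $G_k$ occurs and $M_k\le x+\Delta_k$. Splitting according to the first $k$ with $M_k>x$ and using the strong Markov property gives \eqref{repA}.

Next cut $[0,t]$ into $n$ equal blocks. The largest falls of $X$ inside the blocks are independent copies of $A_{t/n,0}$. A fall across the right endpoint $a$ of a block is at most $D_a+\sup_{w\ge a}(X_a-X_w)$. This is a sum of two independent variables with tails at most $F$. Hence $\p(A_{t,s}\le x)-\p(A_{t/n,0}\le x)^n\to0$ uniformly. The case $n=1$ allows us to replace $A_{t/n,0}$ by $A_{t/n,s'}$.
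\end{proof}

Let $\overline X^c$ be the continuous part of $\overline X$. For $\theta\ge0$ we define
\begin{gather*}
\Gamma_t=1+\theta\overline X^c_t+\sum_{0<u\le t}\big(1-\te{-\theta(\overline X_u-\overline X_{u-})}\big),\qquad H_\theta(t)=\e[\Gamma_t],\\
H^\delta_\theta(t)=1+\sum_{k\ge1}\e[1-\te{-\theta\Delta_k};\ \rho_k\le t].
\end{gather*}
We regard $\Gamma$, $H_\theta$ and $H_\theta^\delta$ as distribution functions of measures with a unit atom at $0$. For $0<\theta\le\theta'$ these measures satisfy $H_\theta\le H_{\theta'}\le(\theta'/\theta)H_\theta$. So in proving \eqref{A} along a sequence we may replace $\theta$ by its limit. Part (ii) below shows that this definition of $H_\theta$ agrees with the one in the Introduction.

\begin{lemma}\label{H}
{\bf (i)} $H^\delta_\theta(t)\le H_\theta(t)\le\te{\theta\delta}H^\delta_\theta(t)\le C(1+t)$.

{\bf (ii)} $\int_{[0,t]}\e[\te{-\theta U_{t-u}}]H_\theta(\ud u)=1$. If $\varphi(\theta)<\infty$, then
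\[
\int_{[0,t]}\te{(t-u)\varphi(\theta)}H_\theta(\ud u)=\e[\te{\theta D_t}].
\]

{\bf (iii)} If $\gamma>0$, then $H_\gamma(t)/t$ tends to a limit $h\in(0,\infty)$ as $t\to\infty$.
\end{lemma}
\begin{proof}
(i) On $(\rho_{k-1},\rho_k)$ the process $\overline X$ increases by some $a\le\delta$, and at $\rho_k$ it increases by $\Delta_k-a$. So the increase of $\Gamma$ on $(\rho_{k-1},\rho_k]$ is at least $1-\te{-\theta\Delta_k}$, and at most
\[
\theta a+1-\te{-\theta(\Delta_k-a)}\le\te{\theta\delta}(1-\te{-\theta\Delta_k}).
\]
The cycle that is unfinished at time $t$ adds at most $\theta\delta\le\te{\theta\delta}-1$. Finally $H^\delta_\theta\le\mu_\delta$.

(ii) We have $\te{\theta\overline X_t}=\int_{[0,t]}\te{\theta\overline X_u}\ud\Gamma_u$, and $\ud\Gamma$ is carried by $\{u:X_u=\overline X_u\}$. Multiply by $\te{-\theta\overline X_t}$ or by $\te{-\theta X_t}$ and take optional projections.

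(iii) For $0<a<\gamma$ we have $\p(\rho_1>u)\le\te{a\delta+u\varphi(a)}$, so $\e[\rho_1]<\infty$. By the renewal reward theorem $H^\delta_\gamma(t)/t$ has a limit in $(0,\infty)$. Now use (i) and let $\delta\downarrow0$.
\end{proof}

Let $v_{\max}=\lim_{\theta\to\infty}\varphi(\theta)/\theta$, which is infinite unless $X$ is a subordinator minus a drift. For $\gamma>0$ the critical proportion is
\[
v_*=\lim_{\theta\uparrow\gamma}\frac{\varphi(\theta)}{\theta-\gamma}.
\]
It equals $\varphi'(\gamma-)$ if $\varphi(\gamma)=0$, and is infinite otherwise. Put $J(0)=\gamma$ and $J(v)=\theta_v-\varphi^+(\theta_v)/v$ for $0<v<v_{\max}$. Both $\theta_v$ and $J(v)$ are continuous in $v$. If $\gamma<\beta$, they equal $\gamma$ on $[0,v_*]$. On $[v_*,v_{\max})$ the function $J$ then increases strictly and equals $\varphi^*(v)/v$, where $\varphi^*(v)=\sup_{\theta\ge0}(\theta v-\varphi(\theta))$.

\begin{lemma}\label{rough}
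{\bf (i)} $F(x,r)\le\te{-\theta x+r\varphi^+(\theta)}$ for $\theta\ge0$ and all real $x$.

{\bf (ii)} If $x/r\to v<v_{\max}$, then $\log F(x,r)=-xJ(v)+o(x)$.

{\bf (iii)} If $\gamma>0$ and $0<v<v_*$, then $F(x,r)\sim F(x)$ uniformly in $r\ge x/v$.
\end{lemma}
\begin{proof}
Part (i) is the maximal inequality for $\te{\theta Y_u-u\varphi(\theta)}$, and it gives the upper bound in (ii). Cram\'er's theorem, which needs no moment assumption \cite[Corollary 2.2.19]{DZ}, states that $n^{-1}\log\p(Y_n\ge nv')\to-\varphi^*(v')$. Taking $v'>v$ and $n=\lfloor x/v'\rfloor+1$ gives $\liminf x^{-1}\log F(x,r)\ge-\varphi^*(v')/v'$. If $\gamma<\beta$, let $v'\downarrow\max(v,v_*)$. If $\gamma=\beta$, let $v'\to\infty$, so that $\varphi^*(v')/v'\to\beta$.

For (iii) choose $a\in(0,\gamma)$ with $\varphi(a)<-v(\gamma-a)$. Then
\[
F(x)-F(x,r)\le\p\big(\sup_{u\ge r}Y_u>x\big)\le\te{-ax+r\varphi(a)}\le\te{-(\gamma+c)x},
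\]
which is $o(F(x))$ by (ii).
\end{proof}

The next two propositions are the reductions used in the rest of the paper.

\begin{prop}\label{transA}
Let $\gamma>0$ and $F\in\cL\gamma$, and fix $\theta\in[\gamma,\infty)$. Let $(x,t,s)$ run through a sequence with $x\to\infty$ and $F(x,T)>0$, and assume that $\theta=\gamma$ or $t=O(x)$. Suppose that for each real $y$, uniformly in $r\in[s,T]$,
\begin{equation}\label{R}
F(x+y,r)-\te{-\theta y}F(x,r)=o\big(F(x,r)+(1+r)^{-2}F(x,T)\big).
\end{equation}
Then $\p(A_{t,s}>x)\sim1-\te{-I}$, where $I=\int_{[0,t]}F(x,T-u)H_\theta(\ud u)$.
\end{prop}
\begin{proof}
Fix $\delta\in(0,1)$ and define $I^\delta$ as $I$, with $H^\delta_\theta$ in place of $H_\theta$. The integrand decreases in $u$, so $I^\delta\le I\le\te{\theta\delta}I^\delta$ by Lemma \ref{H}(i).

By monotonicity in $y$, \eqref{R} holds uniformly in $y\ge-1$. We insert it in \eqref{repA}. The errors add up to $o(I^\delta)$, because $\mu_\delta\le CH^\delta_\theta$, $\int_{[0,t]}(1+T-u)^{-2}\mu_\delta(\ud u)\le C$ and $F(x,T)\le I^\delta$. At level $x-\delta$, dropping $G_k$, we get $\p(A_{t,s}>x)\le(\te{\theta\delta}+o(1))I^\delta$. At level $x$ we get
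\[
p:=\p(A^\delta_{t,s}>x)=(1+o(1))I^\delta-\sum_{k\ge1}\e\big[(1-\te{-\theta\Delta_k})F(x,T-\rho_k);\ \rho_k\le t,\ G_k^c\big].
\]
Let $N$ be the first $k$ for which $G_k$ fails. Then $\rho_N$ is a stopping time and $\p(\rho_N\le t)\le p$. Given $\mathcal F_{\rho_N}$, on $\{\rho_N\le t\}$, the term $k=N$ is at most $F(x,T)$. The later terms have total mean at most $I^\delta-F(x,T)$, since $F(x,r)$ increases with $r$. So the last sum is at most $pI^\delta$. Letting $\delta\downarrow0$ we obtain
\begin{equation}\label{sandwich}
(1+o(1))\frac I{1+I}\le\p(A_{t,s}>x)\le(1+o(1))I.
\end{equation}

We may assume that $htF(x)\to\lambda\in[0,\infty]$. If $\lambda=0$, then $I\le H_\theta(t)F(x)\to0$ and \eqref{sandwich} is the claim. If $\lambda>0$, then $t/x\to\infty$ because $F(x)\le\te{-\gamma x}$. Hence $\theta=\gamma$, and $I\to\lambda$ by Lemmas \ref{H}(iii) and \ref{rough}(iii). For $\lambda=\infty$ the claim again follows from \eqref{sandwich}. For finite $\lambda$, apply \eqref{sandwich} to the horizons $(t/n,\infty)$, for which \eqref{R} just says that $F\in\cL\gamma$. By \eqref{blocks}, for large $n$ all limit points of $\p(A_{t,s}\le x)$ lie between $(1-\lambda/n)^n$ and $(1+\lambda/n)^{-n}$. Now let $n\to\infty$.
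\end{proof}

\begin{prop}\label{transB}
Let $0<\gamma\le\theta<\infty$. Suppose that along a sequence with $x\to\infty$ we have $F(x+y,s)/F(x,s)\to\te{-\theta y}$ for each $y$, and that for each $a\in(0,\gamma)$, eventually,
\begin{equation}\label{potter}
F(x+y,s)\le C\te{-ay}F(x,s)\qquad\text{for all }y\ge0.
\end{equation}
Then $\p(B_{t,s}>x)\sim\e[\te{-\theta'U_t}]F(x,s)$ for any sequence $\theta'\to\theta$. This holds uniformly for $t$ in bounded sets, and uniformly in $t\ge0$ if $\varphi'(\gamma-)>0$.
\end{prop}
\begin{proof}
The ratio converges locally uniformly in $y$. By \eqref{repB} it is therefore enough to find $a<\gamma$ such that $\e[\te{-aU_t};U_t>K]/\e[\te{-\theta U_t}]\to0$ as $K\to\infty$, uniformly in $t$. For bounded $t$ this is clear. If $\varphi'(\gamma-)>0$, then $\varphi$ has its minimum at some $\theta_0\in(0,\gamma)$. We claim that for each $\eta>\theta_0$,
\begin{equation}\label{32}
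g(t):=\te{-t\varphi(\theta_0)}\e[\te{-\eta U_t}]\asymp(1+t)^{-3/2}.
\end{equation}
This suffices, since $\e[\te{-aU_t};U_t>K]\le\te{-(a-\eta)K}\e[\te{-\eta U_t}]$ for $\theta_0<\eta<a<\gamma$.

Estimates like \eqref{32} are known \cite{Hir}; here is a short proof. Note that $g\le1$, and put
\[
f(u)=\te{-u\varphi(\theta_0)}\e[\te{-\eta X_u^+}]=\e^{\theta_0}[\te{\theta_0X_u-\eta X_u^+}].
\]
Under $\p^{\theta_0}$ the process is centred with finite third moment, so $f(u)\asymp(1+u)^{-1/2}$ by the Berry--Esseen theorem. The Wiener--Hopf formula \cite[Section 45]{Sato} reads
\[
\log\e[\te{-\eta U_{\eq}}]=\int_0^\infty u^{-1}\te{-qu}\big(\e[\te{-\eta X_u^+}]-1\big)\ud u .
\]
Differentiating in $q$ and inverting gives $tg(t)=\int_0^tf(u)g(t-u)\ud u$. The range $u\in[t-1,t]$ yields the lower bound in \eqref{32}. Inserting $g\le1$ and iterating, we find in turn that $g(t)$ is $O(t^{-1/2})$, $O(t^{-1})$, $O(t^{-3/2}\log t)$ and finally $O(t^{-3/2})$.
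\end{proof}

\section{Asymptotic future drawdown --- the infinite horizon}\label{sec:inf}
In this section no moment assumption is made.

\begin{theorem}\label{infinite}
{\bf (i)} If $F\in\cL\gamma$, then for each $t\ge0$, as $x\to\infty$,
\[
\frac{\p(A_{t,\infty}>x)}{F(x)}\to H_\gamma(t),\qquad\frac{\p(B_{t,\infty}>x)}{F(x)}\to\e[\te{-\gamma U_t}].
\]
Conversely, if either ratio has a finite limit for one $t$ such that $U_t$ is non-arithmetic, then $F\in\cL\gamma$.

{\bf (ii)} Let $\gamma>0$, $F\in\cL\gamma$ and $0<v<v_*$. Then, uniformly in $t\ge0$ and $s\in[x/v,\infty]$,
\[
\p(A_{t,s}>x)\sim1-\exp\{-H_\gamma(t)F(x)\}.
\]
For the same $s$, and uniformly for $t$ in bounded sets,
\[
\p(B_{t,s}>x)\sim\e[\te{-\gamma U_t}]F(x).
\]
The last relation is uniform in $t\ge0$ if and only if $\varphi'(\gamma-)>0$.
\end{theorem}

\begin{rem}
{\bf (i)} By Lemma \ref{H}(ii), $H_\gamma(t)=\e[\te{\gamma D_t}]-\varphi(\gamma)\int_0^t\e[\te{\gamma D_u}]\ud u$. The integral drops out under Cram\'er's condition $\varphi(\gamma)=0$, so Theorem \ref{infinite} contains \cite[Theorem 3.3]{BPP}.

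{\bf (ii)} In the non-lattice convolution equivalent setting of \cite[Theorem 4.3]{BPP}, $F$ is asymptotic to a multiple $c\overline\Pi\in\cL\alpha$ of the tail of the ladder height measure \cite{KKM}. The two constants are therefore $cH_\alpha(t)$ and $c\,\e[\te{-\alpha U_t}]$. They differ from those printed in the arXiv version of \cite{BPP}. The second printed constant, $\e[\te{\alpha\overline X_t}]$, increases with $t$, whereas \eqref{repB} decreases.

{\bf (iii)} The direct half of part (i) is close in spirit to \cite[Theorem 1.1]{DG}. The converse assumes only that a limit exists.
\end{rem}

The converse rests on a theorem of Deny \cite{Deny}. If $V$ is non-arithmetic and $c>0$, every locally integrable $g\ge0$ with $\e[g(z+V)]=cg(z)$ a.e.\ is a.e.\ a mixture of exponentials $\te{-\alpha z}$ with $\e[\te{-\alpha V}]=c$.

\begin{lemma}\label{deny}
Let $f>0$ be non-increasing, with $\liminf_{x\to\infty} f(x+\eta)/f(x)>0$ for some $\eta>0$. Let $V\ge0$ be non-arithmetic and $c>0$. Suppose that every pointwise limit $g$ of $f(x_n+\cdot)/f(x_n)$, $x_n\to\infty$, satisfies $\e[g(z+V)]=cg(z)$ a.e. Then $f\in\cL\alpha$, where $\e[\te{-\alpha V}]=c$. The supposition holds in particular if $\e[f(x+V)]/f(x)\to c$.
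\end{lemma}
\begin{proof}
By Helly's theorem every sequence $x_n\to\infty$ has a subsequence with a limit $g$, which is finite and positive. As $V\ge0$, the equation for $\alpha$ has at most one root. So $g(z)=C\te{-\alpha z}$ a.e. Since $g$ is monotone and $g(0)=1$, we get $g(z)=\te{-\alpha z}$ for all $z$. The last claim follows from bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
{\bf (i)} Let $\nu_\delta=\sum_{k\ge1}\p(\rho_k\le t,\Delta_k\in\cdot)$, a finite measure, and put
\[
\mathcal Tg(z)=g(z)+\int\big(g(z)-g(z+y)\big)\nu_\delta(\ud y).
\]
Since $\p(G_k)\to1$, \eqref{repA} gives $\p(A^\delta_{t,\infty}>x)=\mathcal TF(x)+o(F(x))$. If $F\in\cL\gamma$, this is asymptotic to $H^\delta_\gamma(t)F(x)$, and we let $\delta\downarrow0$. The limit for $B_{t,\infty}$ follows from \eqref{repB}.

For the converse, the strong Markov property gives $F(x+y)\ge F(x)F(y)>0$. So Lemma \ref{deny} is available for $f=F$, and by Lemma \ref{rough}(ii) the index can only be $\gamma$. If the second ratio converges, its limit is positive and we take $V=U_t$.

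Suppose that the first ratio tends to $c\ge1$, and let $g$ be a limit as in Lemma \ref{deny}. By Proposition \ref{repr},
\[
cg(z+\delta)\le\mathcal Tg(z)\le cg(z).
\]
Let $S_\delta$ have the law $\sum_{j\ge0}\nu_\delta^{*j}/(1+\|\nu_\delta\|)^{j+1}$. Then $\e[\mathcal Tg(z+S_\delta)]=g(z)$, so
\[
c\,\e[g(z+\delta+S_\delta)]\le g(z)\le c\,\e[g(z+S_\delta)].
\]
As $\delta\downarrow0$ we have $\e[\te{-\theta S_\delta}]=1/H^\delta_\theta(t)\to1/H_\theta(t)$. Thus $S_\delta$ converges in law to some $S\ge0$, and $g(z)=c\,\e[g(z+S)]$ for all but countably many $z$.

It remains to see that $S$ is non-arithmetic. If $S\in b\Z$ a.s., then $H_\theta(t)=1$ at $\theta=2\pi\mathrm i/b$. The real part shows that the jumps of $\overline X$ on $[0,t]$ lie in $b\Z$. The imaginary part then shows that $\overline X^c_t=0$. So $\overline X_t\in b\Z$, contrary to the assumption on $U_t$.

{\bf (ii)} By Lemma \ref{rough}(iii), $F(x+y,r)\sim F(x+y)$ uniformly in $r\ge x/v$. This gives \eqref{R} with $\theta=\gamma$. Also $F(x+y,s)\le F(x+y)\le C\te{-ay}F(x)$ for $a<\gamma$ and large $x$, which gives \eqref{potter}. So Propositions \ref{transA} and \ref{transB} apply.

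Finally suppose that $\varphi'(\gamma-)\le0$. Then $\varphi(\gamma)<0$, so $\te{\gamma y}F(y)\le\e^\gamma[\te{\varphi(\gamma)\tau_y};\tau_y<\infty]\to0$. Also $\e^\gamma[X_1]\ge0$, so $\overline X_\infty=\infty$ under $\p^\gamma$. Changing measure and using the independence of $\overline X_{\eq}$ and $D_{\eq}$ under $\p^\gamma$, we find
\[
\frac{\int_0^\infty\te{-(q+\varphi(\gamma))t}\,\e[F(x+U_t)]\,\ud t}{\int_0^\infty\te{-(q+\varphi(\gamma))t}\,\e[\te{-\gamma U_t}]\,\ud t}
=\e^\gamma\big[\te{\gamma\overline X_{\eq}}F(x+\overline X_{\eq})\big]\to0,\qquad q\downarrow0.
\]
Hence $\inf_t\p(B_{t,\infty}>x)/\e[\te{-\gamma U_t}]=0$ for every $x\ge0$, and uniformity fails.
\end{proof}

\section{Asymptotic future drawdown --- the light-tailed case}\label{sec:light}
In this section we make the following two assumptions.

\begin{As}\label{A1}
$\gamma<\beta$, that is, $0<\varphi(\theta)<\infty$ for some $\theta>0$.
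\end{As}
\begin{As}\label{A2}
The law of $X_1$ is not carried by a set of the form $a+b\Z$.
\end{As}

\begin{theorem}\label{light}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and let $0<v_1<v_{\max}$. Then \eqref{A} holds uniformly over all $t,s$ with $t+s\ge x/v_1$, and \eqref{B} holds uniformly over all $t\ge0$ and $s\ge x/v_1$.
\end{theorem}

\begin{rem}
{\bf (i)} The proportion need not be feasible in the sense of \cite{BPP,PP}. If $\beta<\infty$ and $\varphi'(\beta-)<\infty$, the theorem covers the proportions beyond $\varphi'(\beta-)$, with no regularity assumption on $\V$.

{\bf (ii)} Both probabilities vanish when $x\ge v_{\max}(t+s)$.
\end{rem}

The main step is a ratio limit theorem. We prove it by adapting Csisz\'ar's entropy proof of the Gibbs conditioning principle \cite{Csi}, which needs only logarithmic asymptotics.

\begin{lemma}\label{gibbs}
Let $x\to\infty$ and $x/r\to v<v_{\max}$, and put $\theta=\theta_v$. Then for all real $y$ and $u$,
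\[
\frac{F(x+y,r-u)}{F(x,r)}\to\te{-\theta y-u\varphi(\theta)}.
\]
Moreover, \eqref{potter} holds with $s=r$.
\end{lemma}
\begin{proof}
Note that $0\le\varphi(\theta)<\infty$. We first show that, for fixed $\ell>0$,
\begin{equation}\label{L1}
\frac{F(x-Y_\ell,r-\ell)}{F(x,r)}\to\te{\theta Y_\ell-\ell\varphi(\theta)}\quad\text{in }L^1(\p).
\end{equation}
Choose $v'$ with $\max(v,v_*)<v'<v_{\max}$ and let $n=\lfloor x/(v'\ell)\rfloor$. By Lemma \ref{rough}, $F(x,n\ell)\le\te{-xJ(v')}=o(F(x,r))$. So the event $E=\{\sup_{n\ell\le u\le r}Y_u>x\}$ has $\p(E)\sim F(x,r)$.

Let $Q$ be the law, given $E$, of the first $n$ increments of $Y$ over steps of length $\ell$. Let $\pi$ be the law of $Y_\ell$ under $\p^\theta$. The density of $Q$ with respect to $\pi^{\otimes n}$ is
\[
\frac{F(x-Y_{n\ell},r-n\ell)\,\te{-\theta Y_{n\ell}+n\ell\varphi(\theta)}}{\p(E)}\le\frac{\te{-\theta x+r\varphi(\theta)}}{\p(E)}=\te{o(x)},
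\]
again by Lemma \ref{rough}. Hence the relative entropy of $Q$ with respect to $\pi^{\otimes n}$ is $o(x)$. The density is symmetric in the increments, and relative entropy with respect to a product measure is superadditive. So the first marginal of $Q$ has entropy $o(x)/n\to0$ with respect to $\pi$. By Pinsker's inequality, $\p(E\mid Y_\ell)/\p(E)\to\te{\theta Y_\ell-\ell\varphi(\theta)}$ in $L^1(\p)$. The difference $F(x-Y_\ell,r-\ell)-\p(E\mid Y_\ell)$ is non-negative with mean at most $F(x,n\ell)$. This proves \eqref{L1}.

By Helly's theorem we may assume that $F(x+z,r)/F(x,r)\to g(z)\in[0,\infty]$ for every $z$. Put $\tilde g(z)=\te{\theta z}g(z)$, and let $Y_1'$ be an independent copy of $Y_1$. Apply \eqref{L1} with $\ell=1$ to $(x+z,r+1)$, once for $Y_1$ and once for $Y_1'$. This gives $\tilde g(z-Y_1)=\tilde g(z-Y_1')$ a.s.\ for each $z$. By Fubini's theorem, $Y_1-Y_1'$ lies a.s.\ in the group of $b$ such that $\tilde g(\cdot+b)=\tilde g$ a.e. This group is closed, so by Assumption \ref{A2} it is $\R$, and $\tilde g$ is a.e.\ constant. As $g$ is monotone and $g(0)=1$, we get $g(z)=\te{-\theta z}$ for all $z$. This is the claim for $u=0$. Combining it with \eqref{L1} gives the claim for all $u$.

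Finally let $a<\gamma$. By what we have proved, $F(x'+1,r')\le\te{-a}F(x',r')$ whenever $x'$ is large and $x'/r'\le v'$. Iterating gives \eqref{potter} for $y\le\eta x$, with $\eta>0$ small. For $y>\eta x$, Lemma \ref{rough} gives $F(x+y,r)\le\te{-\theta y+o(x)}F(x,r)\le\te{-ay}F(x,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{light}]
Since $\varphi'(\gamma)>0$, \eqref{B} follows from Lemma \ref{gibbs} and Proposition \ref{transB}.

For \eqref{A} we may assume that $x/T\to v\le v_1$; put $\theta=\theta_v$. Lemma \ref{gibbs} with $r=\infty$ shows that $F\in\cL\gamma$. If $v=0$ then $\theta=\gamma$, and otherwise $t=O(x)$. By Proposition \ref{transA} it remains to check \eqref{R}.

Given $y$ and $\eps>0$, choose $v'\in(\max(v,v_*),v_{\max})$ with $|\te{-\theta_{v'}y}-\te{-\theta y}|<\eps$. For $x/v'\le r\le T$ and large $x$, Lemma \ref{gibbs} bounds the left side of \eqref{R} in absolute value by $2\eps F(x,r)$. For $r<x/v'$, both of its terms are $O(\te{-xJ(v')})$. This is $o(x^{-2}F(x,T))$ because $J(v')>J(v)$.
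\end{proof}

The range in Theorem \ref{light} cannot be enlarged without a further assumption.

\begin{ex}\label{sharp}
Let $\eps(x)\to0$, however slowly. Take $Y_u=Z_u-u+\sum_{k\ge1}x_kN^k_u$, where $Z$ is a Brownian motion and the $N^k$ are Poisson processes of rates $p_k=\te{-kx_k}$, all independent. Put $s_k=\max(1,\eps(x_k)x_k)$, and let $\varphi_k$ be the exponent obtained by keeping only $N^1,\dots,N^{k-1}$. Choose increasing $x_k\ge k$ inductively, so large that $s_k\max(1,\varphi_k(k+1))\le x_k$. Then $\e[Y_1]<0$ and $\beta=\infty$, so Assumptions \ref{A1} and \ref{A2} hold.

There are three ways to pass $x_k$ by time $s_k$. Passage using only $N^1,\dots,N^{k-1}$ has probability at most $\te{-(k+1)x_k+x_k}=p_k$. A jump of some $N^j$ with $j>k$ has probability at most $s_k\sum_{j>k}p_j\le p_k$. Passage at or after a jump of $N^k$ has probability at most $p_k\int_0^\infty\p(\sup_{w\ge u}Y_w>0)\ud u\le Cp_k$. Thus $F(x_k,s_k)\le Cp_k$.

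On the other hand $F(x_k+1,s_k)\ge\p(N^k_1\ge1,Z_1>2)\ge cp_k$. By \eqref{repB}, $\p(B_{1,s_k}>x_k)/F(x_k,s_k)$ stays away from $0$. But $\theta_{x_k/s_k}\to\infty$ and $U_1>0$ a.s., so \eqref{B} fails although $s_k\ge\eps(x_k)x_k$.
\end{ex}

\subsection{Explicit form of the asymptotics}
Let $\Phi$ be the standard normal distribution function. Define
\[
\frac1{k(\theta)}=\int_0^\infty\te{-u\varphi(\theta)}\e[\te{-\theta U_u}]\ud u,\qquad
b(\theta)=\frac{\sqrt{2((\theta-\gamma)\varphi'(\theta)-\varphi(\theta))}}{\theta\,|\varphi(\theta)|\sqrt{\varphi''(\theta)}},
\]
with $b(\gamma)=1/(\gamma v_*)$ by continuity. Put $z(x,\infty)=\infty$ and
\[
z(x,r)=\operatorname{sgn}(v_*r-x)\sqrt{2(r\varphi^*(x/r)-\gamma x)}.
\]

\begin{cor}\label{explicit}
Under the assumptions of Theorem \ref{light}, the following hold uniformly in $s\ge x/v_1$, with $\theta=\theta_{x/s}$.

{\bf (i)} For fixed $t$, $\p(A_{t,s}>x)\sim\e[\te{\theta D_t}]F(x,s)$.

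{\bf (ii)} $F(x,s)\sim k(\theta)\int_0^s\p(X_u<-x)\ud u$.

{\bf (iii)} If $v_1<\varphi'(\beta-)$, then $F(x,s)\sim k(\theta)b(\theta)\te{-\gamma x}\Phi(z(x,s))$.
\end{cor}

\begin{rem}
{\bf (i)} Part (iii) is a uniform version of the estimates in \cite{Hog,PP}. Inserted in \eqref{A} and \eqref{B}, it describes the passage through the critical proportion.

{\bf (ii)} In the Black--Scholes model $X_t=mt+\sigma Z_t$, with $m>0$, we have $v_*=m$, $\gamma=2m/\sigma^2$ and $\theta_v=(m+\max(v,m))/\sigma^2$. Further, $H_\theta(t)=1+\theta\e[\overline X_t]$, $k(\theta)b(\theta)=2-\gamma/\theta$ and $z(x,r)=(mr-x)/(\sigma\sqrt r)$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{explicit}]
We may assume that $x/s\to v$ and, by continuity, replace $\theta$ by $\theta_v$. Part (i) follows from \eqref{A}, Lemma \ref{gibbs} and Lemma \ref{H}(ii).

(ii) The variables $D_{\eq}$ and $\overline X_{\eq}$ are independent, with difference $Y_{\eq}$. Inverting the Laplace transform in $q$ gives
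\[
\int_0^s\p(Y_u>x)\ud u=\int_0^s\e[F(x+U_u,s-u)]\ud u.
\]
Divide by $F(x,s)$ and apply Lemma \ref{gibbs}. Dominated convergence is justified by \eqref{potter}, since $\e[\te{-aU_u}]\le\te{u\varphi(a)}$ is integrable for $0<a<\gamma$.

(iii) Let $\xi=\xi(u)$ solve $\varphi'(\xi)=x/u$. Petrov's theorem \cite{Pet} states that
\[
\p(Y_u>x)\sim\frac{\te{-u\varphi^*(x/u)}}{\xi\sqrt{2\pi u\varphi''(\xi)}},
\]
uniformly for $\xi$ in compact subsets of $(0,\beta)$. (For non-integer $u$, condition on $Y_u-Y_{\lfloor u\rfloor}$.) The variable $\zeta=z(x,u)$ satisfies $\zeta\,\ud\zeta=-\varphi(\xi)\ud u$, so $\p(Y_u>x)\ud u\sim b(\xi)\te{-\gamma x}\Phi(\ud\zeta)$.

Fix a small $\eta>0$. By Chernoff's bound, the times $u\le s$ for which $\xi(u)$ is not within $\eta$ of $\theta_v$ contribute $O(\te{-(J(v)+c)x})$ to the integral in (ii). The corresponding values of $\zeta$ contribute $o(\Phi(z(x,s)))$ to the normal integral, because $\zeta/\sqrt x$ is a continuous, strictly decreasing function of $\xi$. Now let $\eta\downarrow0$.
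\end{proof}

\section{Asymptotic future drawdown --- exponential and heavy tails}\label{sec:heavy}
We now remove all restrictions on the horizons, first when $\beta>0$.

\begin{theorem}\label{all}
Let $0<\beta<\infty$.

{\bf (i)} If $\bV\in\cL\beta$, then \eqref{A} holds uniformly over all $t,s$ with $t+s>0$. Formula \eqref{B} holds uniformly over $s\in(0,\infty]$ and $t$ in bounded sets. It is uniform in $t\ge0$ as well if and only if $\varphi'(\gamma-)>0$.

{\bf (ii)} Conversely, if \eqref{B} holds uniformly in $s>0$ for one $t$ such that $U_t$ is non-arithmetic, then $\bV\in\cL\beta$.
\end{theorem}

\begin{rem}
{\bf (i)} The value $\varphi(\beta)$ may be negative, zero, positive or infinite. The theorem applies to the Kou, variance gamma, normal inverse Gaussian and CGMY models with positive mean, in which $\V$ has a density asymptotic to $Cz^{-p}\te{-\beta z}$.

{\bf (ii)} For a fixed finite horizon, results related to the next lemma appear in \cite{AS}. For convolution equivalent $\V$, the asymptotics of $F(x,r)$ itself are given in \cite{Gri}.
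\end{rem}

\begin{lemma}\label{shift}
Let $\bV\in\cL\beta$ with $0<\beta<\infty$. Let $x\to\infty$ and $r\in(0,\infty]$, and suppose that $x/r\to\infty$ or $\gamma=\beta$. Then $F(x+y,r)/F(x,r)\to\te{-\beta y}$ for every real $y$.
\end{lemma}
\begin{proof}
It suffices to take $y\in(0,1]$. The idea is to pick one of the large jumps that lead to the passage, and to enlarge it by $y$. Fix $\eps\in(0,1)$ and $L=1/\eps$. For $K\ge1$ put
\[
\omega(z)=(z-K)^+,\qquad\omega_0(z)=\omega(z)\I_{\{z\le K+L+1\}}.
\]
Let $W_u$ and $W^0_u$ be the sums of $\omega$ and $\omega_0$ over the jumps of $Y$ in $[0,u]$. We choose $K$ so large that
\begin{equation}\label{K1}
|\bV(z+y)/\bV(z)-\te{-\beta y}|\le\eps\quad\text{for }z\ge K,
\end{equation}
and
\begin{equation}\label{K2}
\int\te{\beta z}\big(\omega_0(z)-\eps\omega(z)\big)\V(\ud z)\in[-\infty,0).
\end{equation}
To see that \eqref{K2} can be achieved, divide by $\te{\beta K}\bV(K)$. As $K\to\infty$, the measure $\V(K+\ud z)/\bV(K)$ on $(0,\infty)$ tends to the exponential law of rate $\beta$. So the term with $\omega_0$ stays bounded, while the term with $\omega$ tends to infinity.

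\emph{Step 1.} Consider the event
\[
\mathcal B=\{Y_u\ge x\text{ and }W^0_u\ge\eps W_u-\sqrt x\text{ for some }u\le r\}.
\]
We show that $\p(\mathcal B)=o(F(x,r))$. For $\lambda>0$ and $0\le\alpha<\beta+\lambda\eps$, the L\'evy process $\Xi=\alpha Y+\lambda(W^0-\eps W)$ has a finite exponent $\chi(\alpha,\lambda)=\log\e[\te{\Xi_1}]$, which is continuous in $\alpha$. If $\gamma=\beta$, then $\varphi(\beta)\le0$, and by \eqref{K2}
\[
\chi(\beta,\lambda)=\varphi(\beta)+\int\te{\beta z}\big(\te{\lambda(\omega_0(z)-\eps\omega(z))}-1\big)\V(\ud z)<0
\]
for small $\lambda$. In that case we fix such a $\lambda$ and an $\alpha>\beta$ with $\chi(\alpha,\lambda)<0$. Otherwise we fix $\lambda=1$ and $\alpha=\beta+\eps/2$. In both cases $r\chi^+=o(x)$, where $\chi=\chi(\alpha,\lambda)$.

For large $a$ we have
\[
\p\big(\sup_{u\le r}\Xi_u\ge a\big)\le C\min(r,1)\,\te{-a+r\chi^+}.
\]
For $r\ge1$ this is the maximal inequality. For $r<1$, apply Kolmogorov's inequality to the martingale $\te{\Xi_u/2}/\e[\te{\Xi_u/2}]$, whose variance at time $r$ is $O(r)$. Taking $a=\alpha x-\lambda\sqrt x$ gives $\p(\mathcal B)\le\min(r,1)\te{-\alpha x+o(x)}$. On the other hand, one large jump before time $\min(r,1)$ shows that
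\[
F(x,r)\ge c\min(r,1)\bV(x+C)=\min(r,1)\te{-\beta x+o(x)}.
\]
Since $\alpha>\beta$, the claim follows.

\emph{Step 2.} For $j\in\{0,y\}$ let $E_j=\{\overline Y_r>x+j\}$, write $\Delta Y_u=Y_u-Y_{u-}$, and put
\[
S_j=\e\Big[\frac1{W_{\tau_{x+j}}}\sum_{u\le\tau_x}\omega(\Delta Y_u)\I_{\{\Delta Y_u>K+L+j\}};\ E_j\Big],
\]
with $0/0=0$. We show that
\begin{equation}\label{Sj}
0\le F(x+j,r)-S_j\le(\eps+o(1))F(x,r).
\end{equation}
The ratio inside the expectation is at most $1$. On $E_j\setminus\mathcal B$ we have $W_{\tau_{x+j}}>\sqrt x$ and $W^0_{\tau_x}\le\eps W_{\tau_{x+j}}$. Also $W_{\tau_{x+j}}-W_{\tau_x}\le R$, where $R$ is the sum of the jumps larger than $1$ that $Y_{\tau_x+\cdot}-Y_{\tau_x}$ makes up to its last visit to $[0,\infty)$. So on $E_j\setminus\mathcal B$ the ratio is at least $1-\eps-\min(1,R/\sqrt x)$. Given $\tau_x<\infty$, the variable $R$ is finite and independent of $\mathcal F_{\tau_x}$, and its law does not depend on $x$. As $E_j\subset E_0\in\mathcal F_{\tau_x}$, Step 1 gives \eqref{Sj}.

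\emph{Step 3.} For $u\le r$ let $\sigma(u,a)=\inf\{w\ge u:Y_w>a\}$. Define the random functions
\[
f_{u,j}(z)=\I_{\{\tau_x\ge u,\ z>K+L,\ \sup_{u\le w\le r}Y_w>x-z\}}\ \frac{\omega(z+j)}{\omega(z+j)+W_{\sigma(u,x-z)}}.
\]
By the Mecke formula \cite[Theorem 4.1]{LP}, the mean of a sum over the jumps is obtained by adding an extra jump $(u,z)$ to the path and integrating against $\ud u\,\V(\ud z)$. This gives
\[
S_j=\int_0^r\e\Big[\int f_{u,j}(z-j)\V(\ud z)\Big]\ud u.
\]
We have $f_{u,0}\le f_{u,y}\le(1+\eps)f_{u,0}$, because $\omega(z+y)\le(1+\eps)\omega(z)$ for $z>K+L$. Moreover $f_{u,0}$ is non-decreasing and vanishes on $(-\infty,K+L]$. So it is a mixture of indicators of half-lines, to each of which \eqref{K1} applies. Therefore
\[
(\te{-\beta y}-\eps)S_0\le S_y\le(1+\eps)(\te{-\beta y}+\eps)S_0.
\]
Combine this with \eqref{Sj} and let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
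{\bf (i)} Since $\bV\in\cL\beta$, the measure $\V$ is not carried by a lattice, so Assumption \ref{A2} holds. Also $v_{\max}=\infty$. Lemmas \ref{gibbs} and \ref{shift} together show that $F(x+y,r)/F(x,r)-\te{-\theta_{x/r}y}\to0$ uniformly in $r\in(0,\infty]$. In particular $F\in\cL\gamma$, and \eqref{potter} follows by iteration. Hence Proposition \ref{transB} gives \eqref{B}. The necessity of $\varphi'(\gamma-)>0$ was shown in Theorem \ref{infinite}(ii).

For \eqref{A}, assume that $x/T\to v\in[0,\infty]$. If $\gamma<\beta$ and $v<\infty$, use Theorem \ref{light}. Otherwise $\theta_v=\beta$, Lemma \ref{shift} gives \eqref{R} for all $r\le T$, and Proposition \ref{transA} applies.

{\bf (ii)} For $0<\eta<x$ we have
\[
\p(Y_s>x)\le F(x,s)\le\p(Y_s>x-\eta)/\p(\underline Y_s>-\eta).
\]
As $s\downarrow0$, $\p(Y_s>x)/s\to\bV(x)$ at continuity points of $\bV$ \cite[Corollary 8.9]{Sato}, so $F(x,s)/s$ has the same limit. Let $s\downarrow0$ in \eqref{B}, using \eqref{repB} and $\theta_{x/s}\to\beta$. We obtain
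\[
\e[\bV(x+U_t)]/\bV(x)\to c:=\e[\te{-\beta U_t}],\qquad x\to\infty,
\]
first for $x$ outside a countable set, and then for all $x$ by right-continuity. Choose $\eta>0$ with $\p(U_t<\eta)<c$. Then $\liminf\bV(x+\eta)/\bV(x)\ge c-\p(U_t<\eta)>0$, and Lemma \ref{deny} completes the proof.
\end{proof}

\subsection{Strong subexponential jumps}
Suppose that $m=\e[X_1]\in(0,\infty)$ and that $G(x)=\p(Y_1>x)$ is strong subexponential, that is, $G>0$ and
\[
\int_0^xG(x-y)G(y)\ud y\sim2G(x)\int_0^\infty G(y)\ud y .
\]
Then $\beta=0$ and $G\sim\bV\in\cL0$. Korshunov \cite{Kor} proved that
\begin{equation}\label{kor}
F(x,r)\sim\frac1m\int_x^{x+mr}\bV(y)\ud y\quad\text{uniformly in }r\in(0,\infty].
\end{equation}
Foss, Korshunov and Palmowski \cite{FKP}, extending work of Asmussen \cite{Asm}, proved a result which implies that $\p(\overline Y_\rho>x)\sim\e[\rho]\bV(x)$ for each stopping time $\rho$ with $0<\e[\rho]<\infty$. The following is a short consequence of these results and Proposition \ref{repr}.

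\begin{theorem}\label{heavy}
Under these conditions, uniformly over all $t,s$ with $t+s>0$,
\[
\p(A_{t,s}>x)\sim1-\exp\Big\{-t\bV(x)-\frac1m\int_x^{x+ms}\bV(y)\ud y\Big\}.
\]
Moreover $\p(B_{t,s}>x)\sim F(x,s)$, uniformly in $s>0$ and for $t$ in bounded sets.
\end{theorem}
\begin{proof}
By \eqref{kor}, $F(x+y,r)\sim F(x,r)$ uniformly in $r$. With \eqref{repB} this proves the second claim.

Put $I=t\bV(x)+F(x,s)$. A jump of $Y$ larger than $x$ in $[0,t]$, and a fall of $X$ by more than $x$ below $X_t$ during $[t,T]$, are independent events, and each implies $A_{t,s}>x$. So $\p(A_{t,s}>x)\ge1-\te{-I}$.

Next we show that $\p(A_{t,s}>x)\le(1+o(1))I$, taking $\delta=1$. If $t$ is bounded, \eqref{repA} and dominated convergence give the bound $(1+o(1))F(x,T)$, which is at most $(1+o(1))I$ by \eqref{kor}. Now let $t\to\infty$. If $A^\delta_{t,s}>x$, then $X$ falls by more than $x$ either within a cycle that starts by time $t$, or within time $s$ of the first $\rho_k>t$. Since $\e[\rho_1]<\infty$, the elementary renewal theorem gives
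\[
\p(A_{t,s}>x)\le\mu_\delta([0,t])\,\p(\overline Y_{\rho_1}>x-1)+F(x-1,s)\sim I.
\]

These bounds settle the cases $I\to0$ and $I\to\infty$. If $I\to\lambda\in(0,\infty)$, then $\limsup\p(A_{t/n,0}>x)\le\lambda/n$. By \eqref{blocks}, $\liminf\p(A_{t,s}\le x)\ge(1-\lambda/n)^n$ for large $n$. Letting $n\to\infty$ matches the lower bound.
\end{proof}

\end{document}
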